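\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Ht}{\mathsf{H}^2}
\newcommand{\Ur}{\U_{\mathsf{rec}}\Sigma}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\renewcommand{\L}{\mathsf{L}}

\title[Recurrent geodesics in Margulis spacetimes]
{Recurrent geodesics in Margulis spacetimes:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman and Labourie proved that if the hyperbolic surface $\Sigma$
attached to a Margulis spacetime $M$ has compact convex core, then the
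recurrent spacelike geodesics of $M$ are orbit equivalent to the
recurrent geodesics of $\Sigma$. We deduce their theorem from one
elementary lemma about finite geodesic segments. The proof uses neither
invariant measures nor the properness criterion of Goldman, Labourie and
Margulis, and it defines the orbit equivalence by three linear equations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a nonabelian free group $\Gamma$ acts freely and properly on affine
$3$-space $\E$ by affine maps, the quotient $M$ is called a
{\em Margulis spacetime}, after \cite{Margulis}. The linear part of
$\Gamma$ preserves a Lorentzian inner product and uniformizes a
hyperbolic surface $\Sigma$. Throughout this note the convex core of
$\Sigma$ is compact. The surface need not be orientable.

Closed geodesics of $\Sigma$ have counterparts in $M$, and so do
geodesics which spiral onto closed ones at both ends
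(Charette-Goldman-Jones~\cite{CGJ}). Goldman and Labourie~\cite{GL}
found the general statement behind these facts; they attribute to Fried
the existence of a semiconjugacy. As in their paper, a geodesic is
{\em recurrent\/} when its velocity vector is nonwandering for the
geodesic flow. Other readings of the word are treated at the end of
\S\ref{sec:equivalence}. Non-null geodesics have unit speed, and an
{\em orbit equivalence\/} is a homeomorphism taking oriented orbits onto
oriented orbits.

\begin{theorem}[Goldman-Labourie]\label{thm:main}
Suppose that the hyperbolic surface $\Sigma$ of a Margulis spacetime $M$
has compact convex core.
\begin{itemize}
\item There is an orbit equivalence from the recurrent part of the
geodesic flow of $\Sigma$ onto the recurrent spacelike part of the
geodesic flow of $M$.
\item The latter is the closure of the union of the periodic geodesics
of $M$.
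\item Timelike geodesics of $M$ recur neither forwards nor backwards.
\end{itemize}
\end{theorem}

The proof in \cite{GL} takes two results from
Goldman-Labourie-Margulis~\cite{GLM}: neutralized sections exist, and
properness prevents the generalized Margulis invariant from vanishing on
any invariant probability measure. A compactness argument for measures
then makes a certain function cohomologous to a positive one, and the
coboundary is used to correct the section. Later work on these geodesics
\cite{ChoiGoldman,Ghosh} builds on this construction, and
Ghosh-Treib~\cite{GhoshTreib} extend the method of \cite{GLM} to Anosov
linear parts. We know of no other proof of Theorem~\ref{thm:main}.

We replace these steps by Lemma~\ref{lem:segment}. Take any smooth
equivariant map from the hyperbolic plane to $\E$, and consider its
displacement along a geodesic segment. The two null components of the
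displacement are bounded, each being measured at the appropriate end of
the segment. If the spacelike component vanishes, then two short null
segments issuing from the images of the endpoints meet. Properness
forbids this when the endpoints are far apart. This observation produces
the orbit equivalence (Lemma~\ref{lem:map}) and also identifies its
image (Lemma~\ref{lem:trapped}).

Several ingredients are borrowed. Pairing the derivative of an
equivariant map with the neutral vector comes from
Labourie~\cite{Labourie} and \cite{GLM}. Integrating the null components
is the idea behind neutralized sections, and our map $N$ is such a
section. The conflict between properness and a vanishing spacelike
component underlies Margulis's Opposite Sign Lemma and its proof in
\cite{GLM}, which also uses connectedness of the recurrent set.
Averaging along orbits to gain injectivity is a standard device
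(Ghys~\cite{Ghys}, Gromov~\cite{Gromov}; compare the appendix of
\cite{GL}). The argument for timelike geodesics is that of \cite{GL}.
Our contribution is to apply properness directly to finite segments,
before anything has been constructed, and to derive the spacelike
assertions from that alone. We quote only the standard description of
$\Gamma$ in \S\ref{sec:flat} and the classical facts about hyperbolic
surfaces in \S\ref{sec:surface}.

\section{Geodesics on the flat Lorentz manifold}\label{sec:flat}

Choose an origin to identify $\E$ with its vector space $\V$, and write
$\L(\gamma)$ for the linear part of $\gamma\in\Gamma$. By
Fried-Goldman~\cite{FG}, there is an inner product $\ip{\cdot}{\cdot}$
of signature $(2,1)$ on $\V$ such that $\L$ embeds $\Gamma$ as a
discrete subgroup of $\mathsf{SO}(2,1)$. (The determinant is $1$ even
when $\Sigma$ is nonorientable \cite[Lemma~4.1]{CDG}.) Put
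\[
\Ss_{\pm1}=\{v\in\V\mid \ip vv=\pm1\},\qquad
\T_{\pm1}M=(\E\times\Ss_{\pm1})/\Gamma,
\]
where $\gamma(p,v)=(\gamma p,\L(\gamma)v)$. The geodesic flow of $M$ is
induced by
\[
\psi_t(p,v)=(p+tv,v).
\]
Let $\Ht$ be one sheet of $\Ss_{-1}$. An element $\gamma$ acts on $\Ht$
by whichever of $\pm\L(\gamma)$ preserves this sheet. This action is
free and proper, and $\Sigma=\Ht/\Gamma$.

Call $z\in\T_{\pm1}M$ {\em forward trapped\/} if there are $z_n\to z$
and $t_n\to+\infty$ such that $\psi_{t_n}z_n$ converges. Define
{\em backward trapped\/} in the same way with $t_n\to-\infty$, and call
$z$ {\em trapped\/} if both conditions hold. A vector $z$ is
nonwandering when one can arrange $t_n\to+\infty$ and
$\psi_{t_n}z_n\to z$. Exchanging $z_n$ with $\psi_{t_n}z_n$ shows that
nonwandering vectors are trapped.

In the universal cover, $(p,v)$ represents a forward or backward trapped
vector when there are sequences with
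\begin{equation}\label{eq:return}
\begin{gathered}
(p_n,v_n)\to(p,v),\qquad t_n\to\pm\infty,\qquad \gamma_n\in\Gamma,\\
(q_n,u_n):=\gamma_n^{-1}(p_n+t_nv_n,\,v_n)\ \text{ convergent.}
\end{gathered}
\end{equation}
This cannot happen in $\E\times\Ss_{-1}$. Indeed, $v_n$ and
$\L(\gamma_n)^{-1}v_n$ both converge, so properness on $\Ht$ leaves
finitely many values for $\gamma_n$. Then $p_n+t_nv_n$ is bounded, and
hence so is $t_n$. This proves the third assertion of
Theorem~\ref{thm:main}.

The velocity of a periodic geodesic is fixed by $\L(\gamma)$ for some
$\gamma\ne1$. As $\Sigma$ has no cusps, $\L(\gamma)^2$ is hyperbolic,
and its nonzero fixed vectors are spacelike. Thus all periodic geodesics
are spacelike.

\section{Geodesics on the hyperbolic surface}\label{sec:surface}

Let $\phi$ be the geodesic flow on the unit tangent bundles $\U\Ht$ and
$\U\Sigma$. Let $\Ur$ be its nonwandering set in $\U\Sigma$, and let
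$X\subset\U\Ht$ be the preimage of $\Ur$. We use the following classical
properties of a nonelementary hyperbolic surface with compact convex
core (see \cite{Eberlein} and \cite[\S1]{GLM}).
\begin{itemize}
\item The convex hull of the limit set, and its closed
$\rho$-neighborhood for every $\rho>0$, are closed convex
$\Gamma$-invariant subsets of $\Ht$ with compact quotient.
\item $\Ur$ is the union of the precompact orbits. It lies over the
convex core, it is compact and connected, and periodic orbits are dense
in it.
\end{itemize}

A point of $\U\Ht$ is a pair $x=(b,w)$, where $b\in\Ht$ and $w$ is a
unit vector orthogonal to $b$. Orient $\V$, let $\nu(x)$ be the unit
vector orthogonal to $b$ and $w$ for which $(b,w,\nu(x))$ is a positive
basis, and put $\nu^\pm(x)=b\pm w$. The vectors $\nu^\pm(x)$ are null,
span $\nu(x)^\perp$, and have inner product $-2$. Since the geodesic
tangent to $x$ is $b\cosh s+w\sinh s$,
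\begin{equation}\label{eq:frame}
\nu(\phi_sx)=\nu(x),\qquad \nu^\pm(\phi_sx)=e^{\pm s}\nu^\pm(x).
\end{equation}
Moreover $\nu^\pm(\gamma x)$ equals $\L(\gamma)\nu^\pm(x)$ up to sign.
Changing the signs of both $b$ and $w$ does not affect $\nu$, so
$\nu(\gamma x)=\L(\gamma)\nu(x)$ exactly.

The fiber of $\U\Ht\xrightarrow{\nu}\Ss_{+1}$ over $v$ is a single
$\phi$-orbit, running along the geodesic $\Ht\cap v^\perp$. Let
$\sigma(v)$ be the vector of this orbit based nearest to a fixed point
of $\Ht$. Then $\sigma$ is a continuous section of $\nu$.

\section{From segments in $\Ht$ to displacements in $\E$}

Lifting a partition of unity on $\Sigma$ gives a smooth function $\chi$
on $\Ht$ whose $\Gamma$-translates form a locally finite partition of
unity. Affine maps preserve barycenters, so
\[
f(b)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}b)\,\gamma(0)
\]
defines a smooth equivariant map $\Ht\xrightarrow{f}\E$. For $x=(b,w)$
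we write $f(x)=f(b)$. For $C\subset\Ht$, let $\U C$ be the set of unit
vectors based in $C$.

\begin{lemma}\label{lem:segment}
Let $C\subset\Ht$ be closed, convex and $\Gamma$-invariant, with
$C/\Gamma$ compact. There are constants $A,T>0$ such that, whenever
$r\le s$ and $\phi_rx,\phi_sx\in\U C$, the displacement
$\Delta=f(\phi_sx)-f(\phi_rx)$ satisfies:
\begin{enumerate}
\item[(a)] $|\ip{\Delta}{\nu^+(x)}|\le Ae^{-r}$ and
$|\ip{\Delta}{\nu^-(x)}|\le Ae^{s}$;
\item[(b)] $\ip{\Delta}{\nu(x)}\neq0$ if $s-r\ge T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=(b,w)$ put $g^\pm(y)=\ip{df_b(w)}{\nu^\pm(y)}$. The functions
$|g^\pm|$ are continuous and $\Gamma$-invariant, hence bounded on $\U C$
by some $A$. By \eqref{eq:frame},
\[
\ip{\Delta}{\nu^\pm(x)}=\int_r^s e^{\mp\tau}\,g^\pm(\phi_\tau x)\,d\tau .
\]
The segment stays in $C$ by convexity, and (a) follows.

Now suppose that $\ip{\Delta}{\nu(x)}=0$, and put $y=\phi_rx$ and
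$y'=\phi_sx$. Then $\Delta=a\nu^-(y)-a'\nu^+(y')$ for some $a,a'\in\R$;
that is,
\begin{equation}\label{eq:meet}
f(y)+a\nu^-(y)=f(y')+a'\nu^+(y').
\end{equation}
Pairing $\Delta$ with $\nu^+(y)=e^r\nu^+(x)$ and with
$\nu^-(y')=e^{-s}\nu^-(x)$ gives $|a|,|a'|\le A/2$, by (a). Choose a
compact set $K$ with $\Gamma K=\U C$. The set
\[
B=\{f(k)+c\,\nu^\pm(k)\mid k\in K,\ |c|\le A/2\}\subset\E
\]
is compact, so $F=\{\gamma\in\Gamma\mid B\cap\gamma B\ne\emptyset\}$ is
finite by properness on $\E$. If $y\in\gamma K$ and $y'\in\gamma'K$,
then the point \eqref{eq:meet} lies in $\gamma B\cap\gamma'B$, whence
$\gamma^{-1}\gamma'\in F$. Thus $\gamma^{-1}y$ and $\gamma^{-1}y'$ both
belong to the fixed compact set $FK$. Their base points are at distance
$s-r$. So (b) holds for any $T$ larger than the diameter of the
projection of $FK$ to $\Ht$.
\end{proof}

We denote the spacelike component of the displacement by
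\[
\alpha(x,s)=\ip{f(\phi_sx)-f(x)}{\nu(x)}.
\]
This function is continuous on $\U\Ht\times\R$ and $\Gamma$-invariant
in $x$.

\section{From recurrence in $\Sigma$ to recurrence in $M$}
\label{sec:equivalence}

Apply Lemma~\ref{lem:segment} to the convex hull of the limit set. By
(a), the functions $\ip{f(\phi_sx)}{\nu^\pm(x)}$ converge uniformly on
$X$ as $s\to\pm\infty$. For $x\in X$, the two equations
\begin{equation}\label{eq:line}
\ip{p}{\nu^\pm(x)}=\lim_{s\to\pm\infty}\ip{f(\phi_sx)}{\nu^\pm(x)}
\end{equation}
in the unknown $p\in\E$ define a line $\ell(x)$ parallel to $\nu(x)$.
By \eqref{eq:frame}, this line depends only on the orbit of $x$. Let
$N(x)$ be the point $p\in\ell(x)$ which satisfies the third equation
\begin{equation}\label{eq:average}
\ip{p}{\nu(x)}=\frac1T\int_0^T\ip{f(\phi_sx)}{\nu(x)}\,ds .
\end{equation}

\begin{lemma}\label{lem:map}
For a suitable orientation of $\V$, the map $x\mapsto(N(x),\nu(x))$
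sends the orbit of each $x\in X$ onto the $\psi$-orbit
$\ell(x)\times\{\nu(x)\}$, preserving the direction of time. It induces
a topological embedding
\[
\Ur\xrightarrow{\ \bN\ }\T_{+1}M .
\]
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:line} and \eqref{eq:average} are
continuous in $x$, so $N$ is continuous. These equations are homogeneous
conditions on the differences $p-f(\phi_sx)$, so $N$ is equivariant.

By Lemma~\ref{lem:segment}(b), $\alpha(\cdot,T)$ has no zero on the
compact connected set $\Ur$. Reversing the orientation of $\V$ changes
its sign, so we may assume that $\alpha(\cdot,T)\ge c>0$ on $X$. The
point $N(\phi_rx)$ moves on $\ell(x)$, and
\[
\frac{d}{dr}\ip{N(\phi_rx)}{\nu(x)}
=\frac{d}{dr}\,\frac1T\int_r^{r+T}\ip{f(\phi_sx)}{\nu(x)}\,ds
=\frac{\alpha(\phi_rx,T)}{T}\ge\frac cT .
\]
Hence $r\mapsto N(\phi_rx)$ is a bijection from $\R$ onto $\ell(x)$,
moving in the direction $\nu(x)$. As $\nu$ separates orbits, $(N,\nu)$
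is injective on $X$. Being equivariant, it induces a continuous
injection $\bN$ of the quotients. This is an embedding because $\Ur$ is
compact.
\end{proof}

\begin{lemma}\label{lem:trapped}
Every trapped vector in $\T_{+1}M$ lies in the image of $\bN$.
\end{lemma}

\begin{proof}
Let $(p,v)$ represent a trapped vector, and put $x=\sigma(v)$. We must
show that $x\in X$ and $p\in\ell(x)$.

There are two systems of sequences as in \eqref{eq:return}, one with
$t_n\to+\infty$ and one with $t_n\to-\infty$. In each system,
$x_n=\sigma(v_n)$ converges to $x$, and $y_n=\sigma(u_n)$ also
converges. Let $C$ be a closed $\rho$-neighborhood of the convex hull,
so large that $\U C$ contains all the $x_n$ and $y_n$ of both systems.
In this proof, $A$ and $T$ denote the constants of
Lemma~\ref{lem:segment} for this $C$.

Consider either system. Since $\nu(\gamma_ny_n)=v_n=\nu(x_n)$, we have
$\gamma_ny_n=\phi_{s_n}x_n$ for some $s_n\in\R$. The vector
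$q_n-f(y_n)$ has bounded inner products with $\nu(y_n)$ and
$\nu^\pm(y_n)$. Applying $\gamma_n$, we see that
$p_n+t_nv_n-f(\phi_{s_n}x_n)$ has bounded inner products with $v_n$ and
$e^{\pm s_n}\nu^\pm(x_n)$. Therefore
\begin{gather}
\alpha(x_n,s_n)=t_n+O(1),\label{eq:time}\\
\ip{p_n-f(\phi_{s_n}x_n)}{\nu^\pm(x_n)}=O(e^{\mp s_n}).\label{eq:null}
\end{gather}
By \eqref{eq:time} and continuity of $\alpha$, we have $|s_n|\to\infty$.
Pass to a subsequence along which $s_n\to\epsilon\infty$, where
$\epsilon$ is a sign. Then:
\begin{enumerate}
\item[(i)] {\em $\phi_sx\in\U C$ whenever $\epsilon s\ge0$.}
Indeed $\phi_sx_n\in\U C$ for large $n$ by convexity, and $C$ is closed.

\item[(ii)] {\em $|\ip{p-f(\phi_sx)}{\nu^\epsilon(x)}|\le Ae^{-|s|}$
whenever $\epsilon s\ge0$.}
Indeed Lemma~\ref{lem:segment}(a) and \eqref{eq:null} give
\[
|\ip{p_n-f(\phi_sx_n)}{\nu^\epsilon(x_n)}|\le Ae^{-|s|}+O(e^{-|s_n|})
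\]
for large $n$, and we let $n\to\infty$.

\item[(iii)] {\em $\alpha(x,\epsilon T)$ has the sign of $t_n$ for large
$n$.}
Indeed, by Lemma~\ref{lem:segment}(b), $\alpha(x_n,\cdot)$ has no zero
between $\epsilon T$ and $s_n$. So $\alpha(x_n,\epsilon T)$ has the sign
of $t_n$, by \eqref{eq:time}. Its limit $\alpha(x,\epsilon T)$ is
nonzero, by (i) and Lemma~\ref{lem:segment}(b).
\end{enumerate}
By (iii), the two systems cannot give the same $\epsilon$. So (i) and
(ii) hold for both signs. By (i), the orbit of $x$ is precompact in
$\U\Sigma$, that is, $x\in X$. By (ii), $p$ satisfies \eqref{eq:line}.
\end{proof}

\begin{proposition}\label{prop:image}
The image of $\bN$ is the set of recurrent vectors in $\T_{+1}M$. It is
also the closure of the union of the periodic orbits, and the set of
trapped vectors.
\end{proposition}

\begin{proof}
Periodic orbits are dense in $\Ur$, and $\bN$ takes them to periodic
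orbits. The nonwandering set is closed and contains all periodic orbits.
Together with Lemma~\ref{lem:trapped}, this gives
\[
\bN(\Ur)\subset\overline{\{\text{periodic}\}}
\subset\{\text{recurrent}\}
\subset\{\text{trapped}\}
\subset\bN(\Ur).\qedhere
\]
\end{proof}

Lemma~\ref{lem:map} and Proposition~\ref{prop:image} give the first two
assertions of Theorem~\ref{thm:main}, and the third was proved in
\S\ref{sec:flat}.

The proof also covers the other usual meanings of recurrence. The image
of $\bN$ is compact and invariant, and an orbit which returns to a
compact set at arbitrarily large positive and negative times is trapped.
So the same set of spacelike geodesics results if ``recurrent'' refers
to such orbits, or to precompact ones. Finally, a vector which lies in
both limit sets of its own orbit is trapped, and orbit equivalences
preserve this property. Hence $\bN$ also matches the vectors of the two
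flows which are recurrent in this strict sense.

\end{document}
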